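\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\hat{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Uniform primality without Lang's conjecture]{Large prime terms in elliptic divisibility sequences: uniform bounds without Lang's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11G50, 11A41}
\keywords{Canonical height, divisibility sequence, elliptic curve, isogeny, prime, Siegel's Theorem}

\begin{abstract}
Consider the elliptic divisibility sequence attached to a point in the image of an isogeny of degree $m>1$ over a number field. It is shown, unconditionally, that only $O(\epsilon^{-5/2})$ of its terms are prime powers larger than $H^{\epsilon m}$, where $H$ is the height of the curve. The constant depends only on the degree of the field. The theorem proved contains the uniform bound which Everest, Ingram, Mah\'e and Stevens derived from Lang's conjecture. Over the rationals, at most two prime power terms exceed $H^{Cm}$, for an absolute constant $C$. Without the isogeny, the uniform primality conjecture is shown to contradict Schinzel's Hypothesis~H.
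\end{abstract}

\maketitle

\section{Introduction}

The Mersenne sequence $2^n-1$ is expected to contain infinitely many primes, whereas $(4^n-1)/3$ is prime only for $n=2$. The reason is that $4$ is a square, and the squaring map makes the terms factorize. On an elliptic curve the same effect is produced by an isogeny.

Let $E/\Q$ be an elliptic curve in minimal form. For a non-zero point $Q\in E(\Q)$, let $B_Q^2$ be the denominator of $x(Q)$. A non-torsion point $P$ generates the \emph{elliptic divisibility sequence} $B_n=B_{nP}$. All the terms are multiples of $B_1$, so the candidates for primality are the quotients $B_n/B_1$ with $n\ge2$. The point $P$ is called \emph{magnified} if $P=\sigma(P')$, where $\sigma:E'\to E$ is an isogeny of degree $m>1$ and both $\sigma$ and $P'$ are defined over the base field.

\subsection{Background}

Einsiedler, Everest and Ward \cite{eew} argued heuristically that an elliptic divisibility sequence has finitely many prime terms. Everest, Miller and Stephens \cite{ems} proved this for magnified points. The \emph{uniform primality conjecture} of Everest, Ingram, Mah\'e and Stevens \cite[Conjecture 1.2]{eims} asserts that the number of primes $B_n/B_1$ is at most an absolute constant.

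The main theorem of \cite{eims} proves this for magnified points, subject to Lang's conjecture. More precisely, \cite[Theorem 2.1]{eims} bounds the number of prime power terms by an unspecified function of the \emph{Lang ratio}
$$\rho=\h(P')/h(E'),$$
and Lang's conjecture says that $\rho$ is bounded away from zero. (The heights are defined in section~\ref{notation}.) Lang's conjecture follows from Szpiro's \cite{hs}. A proof was announced in \cite{wagener}, but the recent literature treats it as open; see for instance \cite{amoyal}.

Mah\'e \cite{mahe}, working with a slightly different primality condition, made the result explicit. He bounds all the indices but two by a quantity which is roughly the reciprocal of the Hindry--Silverman lower bound for $\rho$. He also bounds the largest index uniformly, under further hypotheses which include the Hall--Lang conjecture. For the related problem of integral multiples of a point, Ingram \cite{ingram} and Stange \cite{stange} bound all the indices but one, in terms of Tamagawa numbers and of the Lang ratio respectively. None of these bounds is known to be uniform without a conjecture.

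\subsection{Main Results}

Let $K$ be a number field of degree $d$. Over $K$ the terms $B_n$ are ideals, and the size of an ideal is measured by $|\mathfrak a|=(\mathrm N\mathfrak a)^{1/d}$. The unit ideal is counted as a prime power, which only strengthens the upper bounds. Write $H(E)=\exp h(E)$ and
$$s_n=\max\{\h(nP),\ \log|B_n/B_1|\}.$$
The main theorem involves no conjecture.

\begin{theorem}\label{main}
Let $P\in E(K)$ be a non-torsion point, magnified by an isogeny of degree $m$, and let $0<\epsilon\le1$. The number of $n\ge 2$ such that $B_n/B_1$ is a prime power and $s_n\ge\epsilon m\,h(E)$ is at most
$$C(d)\,\epsilon^{-5/2},$$
where $C(d)$ depends only on $d$. In particular, this bounds the number of prime power terms with $|B_n/B_1|\ge H(E)^{\epsilon m}$.
\end{theorem}

Since $s_n\ge m\h(P')$, Lang's conjecture would make every index satisfy the hypothesis for one fixed $\epsilon$. Thus Theorem~\ref{main} contains \cite[Theorem 1.4]{eims} and extends it to number fields. It also shows that a failure of Lang's conjecture could only produce an abundance of \emph{small} prime terms. Over $\Q$ there is a precise count at the other end of the scale.

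\begin{theorem}\label{rational}
There is an absolute constant $C$ such that, when $K=\Q$ in Theorem~\ref{main}, at most two indices $n\ge2$ with $s_n\ge Cm\,h(E)$ give a prime power $B_n/B_1$. If there are two, then one of them is a prime $\ell$ with $E'[\ell]\subseteq\ker\sigma$. In particular there is at most one when $\sigma$ is cyclic.
\end{theorem}

The dependence on the Lang ratio is improved as well.

\begin{corollary}\label{cor}
For a magnified point, the total number of prime power terms $B_n/B_1$ is $O_d(1+\rho^{-5/12})$. If $K=\Q$ then their indices $n\ge2$ satisfy $n=O(\rho^{-1/2})$, with at most two exceptions, and with at most one if $\sigma$ is cyclic.
\end{corollary}

It is natural to hope that the isogeny can be dispensed with. It is also asked in \cite[section 1.2]{eims} whether the index of a prime power term is uniformly bounded in the magnified case. A standard conjecture on primes rules out both. Schinzel's Hypothesis~H says that finitely many irreducible polynomials in $\Z[t]$, with positive leading coefficients and with no fixed prime divisor of their product, are simultaneously prime at infinitely many positive integers.

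\begin{theorem}\label{counter}
\begin{enumerate}
\item[(a)] Assume Hypothesis~H. For every $k$ there is an elliptic divisibility sequence on a minimal curve $E/\Q$ in which at least $k$ terms $B_n/B_1$ are primes larger than $H(E)$. So the uniform primality conjecture is false.
\item[(b)] Assume Hypothesis~H for single polynomials. For every odd prime $\ell$ there is a sequence over $\Q$, magnified by $[\ell]$, in which $B_\ell/B_1$ is prime.
\item[(c)] Unconditionally, for every odd prime $\ell$ there is a sequence over $\Q(t)$, magnified by $[\ell]$, in which $B_\ell/B_1$ is irreducible in $\Q[t]$.
\end{enumerate}
\end{theorem}

Part (b) accounts for the index $\ell$ in Theorem~\ref{rational}. Part (c) shows that the same index has to be excepted from the function field statement \cite[Theorem 1.5]{eims}.

Two things are not proved here. First, the terms below the threshold in Theorem~\ref{main} are not uniformly bounded in number without Lang's conjecture. Such a bound, with $\sigma=[2]$, would limit the number of consecutive integral multiples $P',2P',\dots,NP'$ on a minimal curve, and this appears to be open. Second, Theorem~\ref{rational} leaves one possible index besides $\ell$, which presumably never occurs.

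The factorization of the terms comes from \cite{ems,eims}, and the treatment of very large terms adapts the gap argument of Ingram \cite{ingram}. The positivity of the Fourier coefficients of local heights has been used by Hindry and Silverman \cite{hs}, by Elkies, and by Baker and Petsche (see \cite{bp}). The new step is Proposition~\ref{small}. It combines this positivity with Cauchy's inequality, in the manner of van der Corput and Hal\'asz, to count quasi-integral multiples without counting all the multiples of small height.

\section{The Uniform Bound over Number Fields}

\subsection{Notation}\label{notation}

For a prime $\p$ of $K$ let $v_\p$ be the normalized valuation. For $Q\in E(K)\setminus\{O\}$, the ideal $B_Q$ is defined by $v_\p(B_Q)=\frac12\max\{0,-v_\p(x(Q))\}$, computed on an equation which is minimal at $\p$. With $\Delta$ the minimal discriminant and $h(\cdot)$ the absolute logarithmic height, put
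$$h(E)=\max\{1,\tfrac1{12}h(j_E),\tfrac1{12}\log|\Delta|\},\qquad \h(Q)=\lim_{n\to\infty}\frac{h(x(nQ))}{2n^2}.$$
The letter $h$ alone denotes any real number with $h\ge h(E)$. Implied constants, and the constants $C_1,C_2,C_3$, depend only on $d$ unless something else is said. The central quantity is the \emph{defect}
$$e(Q)=\h(Q)-\log|B_Q|.$$
Clearly $e(Q)\le\h(Q)$, with equality exactly for integral points.

A real even function $g$ on an abelian group is \emph{positive definite} if $\sum c_ic_jg(Q_i-Q_j)\ge0$ for all finite families of elements $Q_i$ and real numbers $c_i$. Such a function satisfies $|g|\le g(O)$. Indicator functions of subgroups are positive definite. So is the function on $\R/\Z$ given by
$$\beta(x)=x^2-x+\tfrac16=\sum_{k\ge1}\frac{\cos 2\pi kx}{\pi^2k^2}\qquad(0\le x\le1).$$

\subsection{Local Heights}

N\'eron local heights are normalized as in \cite[Chapter VI]{ataec}, so that they do not depend on the equation, and
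$$\h(Q)=\frac1d\sum_{\iota:K\to\C}\lambda_\iota(Q)+\sum_\p\lambda_\p(Q)\log|\p|.$$

\begin{lemma}\label{finite}
There is a positive definite function $G_0$ on $E(K)$ with $G_0(O)\le h$ and
$$e(Q)=G_0(Q)+\frac1d\sum_\iota\lambda_\iota(Q)\qquad(Q\ne O).$$
\end{lemma}

\begin{proof}
Fix $\p$ and write $v=v_\p$. If $Q$ has non-singular reduction then $\lambda_\p(Q)=v(B_Q)+v(\Delta)/12$, by \cite[Theorem VI.4.1]{ataec}. Otherwise $v(B_Q)=0$, and $\lambda_\p(Q)\le v(\Delta)/12$ by \cite[III, Theorem 4.5]{lang}. In both cases
\begin{equation}\label{trunc}
g_\p(Q):=\lambda_\p(Q)-v(B_Q)=\min\{\lambda_\p(Q),\,v(\Delta)/12\}.
\end{equation}
Set $g_\p(O)=v(\Delta)/12$ and $G_0=\sum_\p g_\p\log|\p|$. It remains to see that $g_\p$ is positive definite.

Extend $v$ to a finite extension of $K_\p$ over which $E$ has good or split multiplicative reduction. Put $N=\max\{0,-v(j_E)\}$, so that $N\le v(\Delta)$. By \cite[Theorems VI.4.1 and VI.4.2]{ataec},
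$$\lambda_\p(Q)=\tfrac12N\beta(\alpha(Q))+i(Q).$$
Here $\alpha$ is a homomorphism to $\R/\Z$, and $i(Q)=\frac12\max\{0,-v(x(Q))\}$ is computed on a minimal equation over the extension, with $i(O)=\infty$. For each $s\ge0$ the set $\{i>s\}$ is a subgroup, and $\alpha$ vanishes on it. Since $\beta\le\beta(0)=\frac16$, equation \eqref{trunc} becomes
$$g_\p=\tfrac12N\,\beta\circ\alpha+\int_0^{(v(\Delta)-N)/12}\mathbf 1_{\{i>s\}}\,ds,$$
which is positive definite.
\end{proof}

Given $\iota$, identify $E(\C)$ with $\C/\Lambda$, where $\Lambda=\Z+\Z\tau$ and $\tau$ lies in the usual fundamental domain. Then $\sqrt3/2\le\Im\tau\ll h$. Represent $Q$ by $z=a+b\tau$ with $|a|,|b|\le\frac12$, and put
$$\|Q\|=\|Q\|_\iota=\max\{|a|,|b|\}.$$
This satisfies the triangle inequality, and a non-zero point killed by $k$ has $\|Q\|\ge1/k$. Also
$$\|Q\|\ll\operatorname{dist}(z,\Lambda)\le|z|\ll\|Q\|\Im\tau.$$
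The product expansion \cite[Theorem VI.3.4]{ataec} gives
\begin{equation}\label{arch}
\lambda_\iota(Q)=\pi\beta(|b|)\Im\tau+\max\{0,-\log|z|\}+O(1).
\end{equation}
Hence $\lambda_\iota(Q)=-\log\|Q\|_\iota+O(h)$, and Lemma~\ref{finite} yields
\begin{equation}\label{defect}
e(Q)=-\frac1d\sum_\iota\log\|Q\|_\iota+O(h).\quad\text{In particular, }e(Q)\ge-O(h).
\end{equation}

Only a very weak substitute for Lang's conjecture is needed. Bounds of this kind are well known, and the short proof is included.

\begin{lemma}\label{weak}
Every non-torsion $Q\in E(K)$ has $\h(Q)\gg h^{-2}$.
\end{lemma}

\begin{proof}
If $0<\|R\|\le\frac1{10}$ then \eqref{arch} gives
$$\lambda_\iota(R)\ge\tfrac15\Im\tau-\log\Im\tau-\log\|R\|-O(1).$$
So there is an absolute $c>0$ such that $\lambda_\iota(R)\ge1$ whenever $0<\|R\|_\iota\le c$. Let $M=1+\lceil2h\rceil$. By the box principle there is $L\ll M$ such that, among $Q,2Q,\dots,LQ$, there are $M$ points whose differences $R$ have $\|R\|_\iota\le c$ for every $\iota$. The non-zero differences satisfy $G_0(R)\le L^2\h(Q)-1$. Positive definiteness gives
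$$0\le Mh+M(M-1)(L^2\h(Q)-1),$$
so $L^2\h(Q)\ge\frac12$.
\end{proof}

The next lemma says that, for points of height $O(h)$, the defect is very nearly positive definite.

\begin{lemma}\label{smooth}
Let $A\ge1$, let $Q\in E(K)$ be a non-torsion point, and put $\eta=\h(Q)$. There are a constant $A_1\ge1$, depending only on $A$ and $d$, and a positive definite function $f$ on $\Z$, such that
\begin{enumerate}
\item[(i)] $f(0)\le A_1h$;
\item[(ii)] $f(n)\le e(nQ)+\eta\le2n^2\eta$ for all $n\ne0$;
\item[(iii)] $f(n)\ge e(nQ)$ if $n\ne0$ and $\h(nQ)\le Ah$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\exp(-A_2h)$, with $A_2$ large in terms of $A$ and $d$. By Lemma~\ref{weak} it may be assumed that $2r^2\le\eta$. Let $\mu$ be the uniform probability measure on the disc $|w|\le r$, and put $\lambda_\iota^*=\lambda_\iota*\mu*\mu$. This is a continuous function on $\C/\Lambda$.

The function $\lambda_\iota$ has mean zero and its Laplacian is $2\pi/\Im\tau-2\pi\delta_0$, so its Fourier coefficients are non-negative. Those of $\mu$ are real. Therefore $\lambda_\iota^*$ is positive definite, and so is
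$$f(n)=G_0(nQ)+\frac1d\sum_\iota\lambda_\iota^*(nQ).$$
The measure $\mu*\mu$ has density at most $1/(\pi r^2)$. So \eqref{arch} gives $\lambda_\iota^*(0)\le\log(1/r)+O(h)$, which proves (i).

The measure $\mu*\mu$ is also rotation invariant, is supported in $|w|\le2r$, and gives $|w|^2$ the mean value $r^2$. The function $w\mapsto\lambda_\iota(z+w)-\pi|w|^2/(2\Im\tau)$ is superharmonic, and it is harmonic where $z+w\notin\Lambda$. Hence
$$\lambda_\iota^*(z)\le\lambda_\iota(z)+\frac{\pi r^2}{2\Im\tau},$$
with equality if $\operatorname{dist}(z,\Lambda)>2r$. The last term is at most $2r^2\le\eta$, which proves (ii).

Finally, if $\h(nQ)\le Ah$ then $e(nQ)\le Ah$, so \eqref{defect} gives $-\log\|nQ\|_\iota\ll Ah$ for every $\iota$. For $A_2$ large enough, $nQ$ therefore falls under the case of equality for every $\iota$. This proves (iii).
\end{proof}

\subsection{Siegel's Theorem without Lang's Conjecture}

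If Lang's conjecture fails, there can be arbitrarily many multiples of height at most $h$. The following proposition shows that, even so, only boundedly many of them have an appreciable defect.

\begin{proposition}\label{small}
Let $A\ge1$ and $0<t\le A$, and let $Q\in E(K)$ be a non-torsion point. The following hold with constants depending only on $A$ and $d$.
\begin{enumerate}
\item[(a)] There are $O(t^{-5/2})$ integers $n\ge1$ with $\h(nQ)\le th$ and $|e(nQ)|\ge th/A$.
\item[(b)] If $e(Q)\le-th/A$, then there are $O(t^{-1})$ integers $n\ge1$ with $\h(nQ)\le th$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f$, $\eta$ and $A_1$ from Lemma~\ref{smooth}. Put $\theta=th/(2A)$ and $N=\sqrt{th/\eta}$, so that $\h(nQ)\le th$ means $n\le N$.

(a) If $\eta>\theta$ then $N\ll1$, and there is nothing to prove. Otherwise, by (ii) and (iii), each $n$ to be counted has $|f(n)|\ge\theta$. Let $S$ be a set of $Z$ such integers, all lying in an interval of length $L$ and all giving $f(n)$ the same sign. Cauchy's inequality for the semi-definite form with matrix $(f(i-j))$ gives
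$$Z^2\theta^2\le\Bigl(\sum_{n\in S}f(n-0)\Bigr)^2\le f(0)\sum_{n,n'\in S}f(n-n')\le A_1h\,\bigl(ZA_1h+2Z^2L^2\eta\bigr).$$
Choose $L$ so that $2A_1hL^2\eta=\theta^2/2$. Then
$$Z\le2(A_1h/\theta)^2\ll t^{-2}.$$
Moreover $L\gg t\sqrt{h/\eta}=t^{1/2}N$, so $O(t^{-1/2})$ intervals of length $L$ cover $[1,N]$. This proves (a).

(b) The hypothesis implies $\log|B_Q|\ge2\theta$. Since $B_Q\mid B_{nQ}$, property (ii) gives $f(n)\le2n^2\eta-2\theta$ for all $n\ne0$. Let $M=1+\lceil A_1h/\theta\rceil$, so that $M\ll1/t$. Then
$$0\le\sum_{i,j=1}^Mf(i-j)\le MA_1h+M(M-1)(2M^2\eta-2\theta).$$
Therefore $2M^2\eta\ge\theta$, and so $N\ll M\ll 1/t$.
\end{proof}

For larger multiples, David's lower bound for linear forms in elliptic logarithms \cite[Th\'eor\`eme 2.1]{david} is used in the following crude form. There is an absolute constant $\kappa_0$ such that, for all non-torsion $Q\in E(K)$, all $n\ge1$ and all $\iota$,
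\begin{equation}\label{david}
-\log\|nQ\|_\iota\ll(h+\h(Q)+\log n)^{\kappa_0}.
\end{equation}
To obtain this form, pass to an extension of degree at most $6$ over which $E$ has a Weierstrass equation of height $O(h)$. Its periods are $\omega$ and $\omega\tau$, with $\log|\omega|=O(h)$. Apply David's theorem to the non-zero form $n\omega z-k_1\omega-k_2\omega\tau$ which represents $nQ$, where $|k_i|\le n$. His parameters $\log V_i$ and $\log B$ may all be taken $O(h+\h(Q)+\log n)$, and his bound is polynomial in these and $h$.

Fix a sufficiently large constant $C_1$. Say that $n\ge1$ is \emph{exceptional} for $Q$ if
$$\h(nQ)\ge C_1h\qquad\text{and}\qquad e(nQ)\ge\tfrac13\h(nQ).$$

\begin{proposition}\label{large}
A non-torsion point $Q\in E(K)$ has fewer than $2d^{3/2}$ exceptional indices. Suppose that $K=\Q$ and that $n$ is the unique exceptional index. Then, with $Y=\max\{C_1h,\h(Q)\}$ and $\kappa=\kappa_0+3$, there is a point $T\in E(\C)$ of exact order $n$ such that
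$$n\le Y^\kappa\qquad\text{and}\qquad\|Q-T\|\le\|nQ\|\le\exp(-0.3\,Y).$$
\end{proposition}

\begin{proof}
Define $Y$ and $\kappa$ in the same way for any $K$, and let $n$ be exceptional. By \eqref{defect}, some $\iota$ has
\begin{equation}\label{close}
-\log\|nQ\|_\iota\ge0.3\,\h(nQ)\ge0.3\,Y.
\end{equation}
Comparing with \eqref{david} and using Lemma~\ref{weak} gives $n^2\ll Y^{\kappa_0+2}(1+\log n)^{\kappa_0}$. As $Y\ge C_1$ is large, it follows that $n\le Y^\kappa$.

There is a point $T_n\in E(\C)$ with $nT_n=O$ and $\|Q-T_n\|=\|nQ\|/n$. If $n'$ is also exceptional and satisfies \eqref{close} for the same $\iota$, then
$$\|T_n-T_{n'}\|\le2\exp(-0.3\,Y)<Y^{-2\kappa}\le1/(nn').$$
Hence $T_n=T_{n'}$. Let $s$ be the order of this point, which depends only on $\iota$. Then $s\mid n$ and $\|sQ\|\le\|nQ\|$. By \eqref{defect} and \eqref{close},
$$\h(sQ)\ge e(sQ)\ge\frac{0.3}d\,\h(nQ)-O(h)>\frac{\h(nQ)}{4d}.$$
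So $n/s<2\sqrt d$, and each $\iota$ accounts for fewer than $2\sqrt d$ indices. When $d=1$ this forces $n=s$.
\end{proof}

\subsection{Behaviour Under Isogeny}\label{isogeny}

Curves which are isogenous over $K$ have comparable heights:
\begin{equation}\label{compare}
h(E)\ll h(E')\ll h(E).
\end{equation}
Indeed, $h(E)$ is comparable with the maximum of $1$ and the Faltings height of $E/K$ \cite{silheights}. An isogeny of degree $k$ changes the Faltings height by at most $\frac12\log k$. By \cite{mw}, some $K$-isogeny between the two curves has degree $\ll h(E)^{O(1)}$.

If $\ker\sigma$ contains $E'[\ell]$ for a prime $\ell$, then $\sigma=[\ell]\circ\sigma_0$ for a $K$-isogeny $\sigma_0$. Otherwise $\ker\sigma$ is cyclic, and $\sigma$ is a $K$-isogeny $\sigma_0$ followed by one of prime degree. Replacing $P'$ by $\sigma_0(P')$ leaves the sequence unchanged and does not increase $m$. So, in proving Theorems~\ref{main} and~\ref{rational}, it may be assumed that there is a prime $\ell$ with
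$$\deg\sigma=\ell\qquad\text{or}\qquad\sigma=[\ell].$$
Take $h=\max\{h(E),h(E')\}$ for both curves, and write $D_n=B_{nP'}$.

Three standard properties of the formal group are needed; see \cite[Chapters IV and VII]{aec} and, for the first, \cite[Lemma 2.3]{eims}.
\begin{itemize}
\item $B_Q\mid B_{\phi(Q)}$ for every $K$-isogeny $\phi$. Hence $D_n\mid B_n\mid D_{\ell n}$.
\item $\gcd(D_a,D_b)=D_{\gcd(a,b)}$.
\item If $v_\p(D_n)>v_\p(\ell)/(\ell-1)$, then $v_\p(D_{\ell n})=v_\p(D_n)+v_\p(\ell)$.
\end{itemize}
The ideal $X_n=D_n/\gcd(D_n,B_1)$ divides $B_n/B_1$. Say that $n$ has \emph{type I} if $X_n^{\ell-1}$ divides $\ell$, and \emph{type II} otherwise. Since $X_a\mid X_n$ whenever $a\mid n$, every divisor of an index of type I has type I.

\begin{lemma}\label{dichotomy}
Suppose that $n\ge2$, that $\sigma\ne[n]$, and that $B_n/B_1$ is a prime power. Define a point $Q$ and a set of points $\mathcal R$ as follows.
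$$\begin{array}{c|c|c|c}
 & Q & \mathcal R\text{ if }\ell\nmid n & \mathcal R\text{ if }\ell\mid n\\ \hline
\text{type I} & P' & \{P'\} & \{P\}\\
\text{type II} & P & \{nP',P\} & \{nP'\}
\end{array}$$
Then, with $y_n=\h(nQ)$,
\begin{equation}\label{key}
e(nQ)-\sum_{R\in\mathcal R}e(R)\ge\tfrac7{18}\,y_n-O(\log(2h+y_n)).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $n$ has type I, and write $\mathcal R=\{R\}$. From $D_1\mid B_1\mid D_\ell$ it follows that $\gcd(D_n,B_1)=B_R$. Also $|X_n|\le\ell^{1/(\ell-1)}\le2$. Hence $\log|D_n|\le\log|B_R|+\log2$, that is,
$$e(nP')-e(R)\ge y_n-\h(R)-\log2.$$
It remains to note that $\h(R)\le y_n/2$. This is clear when $R=P'$. When $R=P$, either $m=\ell\le n$, or $m=\ell^2$ and $n\ge2\ell$. In both cases $m\le n^2/2$.

Suppose $n$ has type II. Then $B_n/B_1$ is a power of a prime $\p$ with
$$v_\p(D_n)\ge v_\p(X_n)>v_\p(\ell)/(\ell-1).$$
Thus $v_\p(B_n)\le v_\p(D_{\ell n})=v_\p(\ell D_n)$. At every other prime $B_n$ and $B_1$ have the same valuation, so $B_n$ divides $\ell\lcm(D_n,B_1)$. If $\ell\mid n$ then $B_1\mid D_n$, and the left side of \eqref{key} is at least $(1-1/m)y_n-\log\ell$. If $\ell\nmid n$ it is at least $(1-1/m-1/n^2)y_n-\log\ell$, and here $(m,n)\ne(2,2)$. In both cases the coefficient of $y_n$ is at least $\frac7{18}$. Finally, $\ell\le m\le y_n/\h(P')\ll h^2y_n$ by Lemma~\ref{weak}.
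\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{main}]
Discard the index $\ell$ if $\sigma=[\ell]$. Then Lemma~\ref{dichotomy} applies to all the indices being counted. Note that
$$\h(nP')\le y_n\le\h(nP)\le my_n.$$
Define $\epsilon_1$ by $\epsilon_1h=\epsilon h(E)$, so that $\epsilon\ll\epsilon_1\le\epsilon$ by \eqref{compare}. The indices fall into three ranges.

\emph{Large indices.} By \eqref{defect}, $e(R)\ge-O(h)$ for each $R\in\mathcal R$. Since $\frac7{18}>\frac13$, inequality \eqref{key} provides a constant $C_2\ge C_1$ such that
\begin{equation}\label{exc}
y_n\ge C_2h\quad\Longrightarrow\quad n\text{ is exceptional for }Q.
\end{equation}
As $Q$ is either $P'$ or $P$, Proposition~\ref{large} allows only $O(1)$ such indices.

\emph{Intermediate indices.} Let $0<t\le C_2$. We claim that $O(t^{-5/2})$ of the indices satisfy $th/2<y_n\le th$. In this range the error term in \eqref{key} is $O(\log2h)$. So there is a constant $C_3$ such that, if $th\ge C_3\log2h$, the right side of \eqref{key} is at least $th/6$. In that case one of the following holds.
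\begin{itemize}
\item $e(nQ)\ge th/18$, or $e(nP')\le-th/18$. Proposition~\ref{small}(a), applied to $P'$ and to $P$ with $A=\max\{18,C_2\}$, allows $O(t^{-5/2})$ indices.
\item $Q\in\mathcal R$ and $e(Q)\le-th/18$. Proposition~\ref{small}(b) allows $O(t^{-1})$ indices.
\item $n=\ell a$ has type I and $e(P)\le-th/18$. Then $\h(aP)\le\h(nP')\le th$, and Proposition~\ref{small}(b) allows $O(t^{-1})$ values of $a$.
\end{itemize}
If instead $th<C_3\log2h$, then $n^2\h(P')\ll\log2h$. Lemma~\ref{weak} gives
$$n\ll h\sqrt{\log2h}\ll(h/\log2h)^{5/2}\ll t^{-5/2}.$$
This proves the claim. Summing over $t=C_2,\ C_2/2,\ C_2/4,\dots$ shows that $O(\epsilon^{-5/2})$ indices satisfy $\epsilon_1h/2<y_n\le C_2h$.

\emph{Small indices.} Suppose that $y_n\le\epsilon_1h/2$ and $s_n\ge\epsilon_1mh$, and put $t=\epsilon_1m/2$. Then $\h(nP)\le th$, so the condition on $s_n$ forces $\log|B_n|\ge2th$. Hence $e(nP)\le-th$. By \eqref{defect} this is possible only if $t\ll1$. Proposition~\ref{small}(a) then allows $O(t^{-5/2})=O(\epsilon^{-5/2})$ indices.
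\end{proof}

\section{The Rational Case}

Over $\Q$ there is a single archimedean place, and this prevents the two types from both occurring among the large indices.

\begin{proof}[\sc Proof of Theorem~\ref{rational}]
Keep the notation of section~\ref{isogeny}, and discard the index $\ell$ if $\sigma=[\ell]$. That case arises only if the kernel of the original isogeny contains the full $\ell$-torsion. It must be shown that at most one index remains.

By \eqref{defect}, $s_n\le\h(nP)+O(h)\le my_n+O(h)$. For $C$ large, the condition $s_n\ge Cm\,h(E)$ therefore implies $y_n\ge C_2h$. By \eqref{exc} and Proposition~\ref{large}, there is at most one such index $n_1$ of type I, and it is exceptional for $P'$. Likewise there is at most one such index $n_2$ of type II, and it is exceptional for $P$. Suppose both exist. We show that $n_2\mid n_1$, which is impossible because divisors of $n_1$ have type I.

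If $\sigma=[\ell]$ then $\ell n_2$ is exceptional for $P'$, so $n_1=\ell n_2$.

Otherwise $\sigma$ has degree $\ell$, and $\ell\le163$ by Mazur's theorem \cite{mazur}. On the complex tori $\sigma$ is a map $z\mapsto cz$ with $|c|^2\Im\tau'=\ell\Im\tau$. Hence $\|\sigma(R)\|\ll h^2\|R\|$ for all $R\in E'(\C)$. Put $Y=\max\{C_1h,\h(P')\}$. Proposition~\ref{large} gives $n_1\le Y^\kappa$ and $n_2\le(163Y)^\kappa$. It also gives a point $T\in E(\C)$ of exact order $n_2$, and shows that both $\|P-T\|$ and $\|n_1P'\|$ are at most $\exp(-0.3\,Y)$. Therefore
$$\|n_1T\|\le\|n_1P\|+n_1\|P-T\|\ll(Y^2+Y^\kappa)\exp(-0.3\,Y).$$
The implied constant does not depend on $C_1$, and $Y\ge C_1$ is large. So $\|n_1T\|<1/n_2$, which forces $n_1T=O$. Thus $n_2\mid n_1$.
\end{proof}

\begin{proof}[\sc Proof of Corollary~\ref{cor}]
By \eqref{compare}, $s_n\ge mn^2\h(P')\gg n^2\rho\,m\,h(E)$. The second assertion is now immediate from Theorem~\ref{rational}. For the first, the same inequality shows that only $O(\sqrt{\epsilon/\rho})$ indices lie below the threshold of Theorem~\ref{main}. The total is therefore $O(\sqrt{\epsilon/\rho}+\epsilon^{-5/2})$. Take $\epsilon=\min\{1,\rho^{1/6}\}$.
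\end{proof}

\section{Prime Terms in Families}

Over function fields, sequences with many irreducible terms were found by computation in \cite{eims}, and sequences with infinitely many were constructed on split curves in \cite{imsss}. To specialize to prime numbers, a family over the affine line with no fixed prime divisor is needed. Consider
\begin{equation}\label{family}
E:\ y^2+axy+ty=x^3+sx^2-x\quad\text{with}\quad Q=(0,0).
\end{equation}
Let $W_n=\psi_n(Q)\in\Z[a,s,t]$, where $\psi_n$ is the $n$th division polynomial. For an odd prime $\ell$, put $F_\ell=W_\ell$ and $F_{\ell^2}=W_{\ell^2}/W_\ell$.

\begin{lemma}\label{irred}
For $n=\ell$ or $\ell^2$, the polynomial $F_n$ lies in $\Z[a,s,t]$, is irreducible over $\Q$, has positive degree in $t$, and satisfies $F_n(a,s,0)=\pm1$.
\end{lemma}

\begin{proof}
One has $W_2=t$ and $W_3=st^2+at-1$. At $t=0$ all the even terms vanish, and the recurrence $W_{2k+1}=W_{k+2}W_k^3-W_{k-1}W_{k+1}^3$ shows that all the odd terms are $\pm1$. Hence $F_n(a,s,0)=\pm1$, and $F_n$ has integer coefficients by Gauss's Lemma.

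Completing the square and the cube brings \eqref{family} to the form $Y^2=X^3+AX+B$. The coordinates of $Q$ and the coefficient $A$ become
$$X=(a^2+4s)/12,\qquad Y=t/2,\qquad A=aY-1-3X^2.$$
Thus $\Q[a,s,t,t^{-1}]=\Q[X,Y,A,Y^{-1}]$. As a polynomial in $X$ over $\Q[A,B]$, $F_n$ has constant leading coefficient, and its roots are the abscissae of the points of exact order $n$. So the ring
$$\Q[X,Y,A]/(F_n)=\Q[A,B][X,Y]/(F_n,\ Y^2-X^3-AX-B)$$
is free over $\Q[A,B]$, and embeds in its generic fibre. That fibre is a field, because the Galois group of the $n$-torsion of the generic curve contains $\mathrm{SL}_2(\Z/n\Z)$, which permutes the points of exact order $n$ transitively. In this field $Y\ne0$, as $n$ is odd. Therefore $F_n$ is prime in $\Q[a,s,t,t^{-1}]$. Since $F_n(a,s,0)=\pm1$, it is irreducible in $\Q[a,s,t]$ and involves $t$.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{counter}]
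Take any finite set of the polynomials $F_n$. By Hilbert's Irreducibility Theorem, integers $a$ and $s$ can be fixed so that each becomes an irreducible polynomial in $t$ of positive degree. Their product is $\pm1$ at $t=0$, so it has no fixed prime divisor. After changes of sign, Hypothesis~H applies to them.

The fibre at $t=0$ has discriminant $(a^2+4s)^2+64\ne0$, and $Q$ has order $2$ on it. Torsion injects under specialization to a smooth fibre, and $W_2\ne0$, so $Q$ is non-torsion over $\Q(t)$. For large integers $t$ the product $W_1\cdots W_{12}$ is then non-zero, so $Q$ is non-torsion over $\Q$ by Mazur's torsion theorem \cite{mazur}.

Now work either over $\Z$, with $t$ a large integer, or over $\Q[t]$. The equation \eqref{family} need not be minimal, but on a minimal equation
\begin{equation}\label{ward}
B_{nQ}/B_Q=W_n\quad\text{up to a unit.}
\end{equation}
To see this, let $v$ be a finite place and let $\Delta_0$ be the discriminant of \eqref{family}. The coefficient of $x$ is $-1$, so $Q$ has non-singular reduction on \eqref{family}. Hence $\lambda_v(Q)=v(\Delta_0)/12$ by \cite[Theorem VI.4.1]{ataec}. The standard relation
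$$\lambda_v(nQ)=n^2\lambda_v(Q)+v(\psi_n(Q))-\tfrac1{12}(n^2-1)v(\Delta_0)$$
becomes $\lambda_v(nQ)=\lambda_v(Q)+v(W_n)$. Both local heights are at least $v(\Delta)/12$, so \eqref{trunc} gives \eqref{ward}.

For (a), take $P=Q$ and the polynomials $F_\ell$ for $k$ distinct odd primes $\ell$. Hypothesis~H gives arbitrarily large $t$ for which all the terms $B_\ell/B_1=|F_\ell(t)|$ are prime. Each is at least $t/2$. On the other hand, $\Delta_0$ has degree $4$ in $t$ and $c_4$ has degree at most $1$, so $H(E)=O_{a,s}(t^{1/3})$. Thus these primes exceed $H(E)$ once $t$ is large.

For (b) and (c), take $P=\ell Q$. By \eqref{ward}, $B_\ell/B_1=B_{\ell^2Q}/B_{\ell Q}$ equals $F_{\ell^2}(t)$ up to a unit. This is irreducible in $\Q[t]$, and under Hypothesis~H it is prime for infinitely many integers $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{amoyal} C. Amoyal, \emph{On the arithmetic of integral points on elliptic curves}, arXiv:2612.06352.
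\bibitem{bp} M. Baker and C. Petsche, \emph{Global discrepancy and small points on elliptic curves}, Int. Math. Res. Not. (2005), no. 61, 3791--3834.
\bibitem{david} S. David, \emph{Minorations de formes lin\'eaires de logarithmes elliptiques}, M\'em. Soc. Math. France \textbf{62} (1995).
\bibitem{eew} M. Einsiedler, G. Everest and T. Ward, \emph{Primes in elliptic divisibility sequences}, LMS J. Comput. Math. \textbf{4} (2001), 1--13.
\bibitem{eims} G. Everest, P. Ingram, V. Mah\'e and S. Stevens, \emph{The uniform primality conjecture for elliptic curves}, Acta Arith. \textbf{134} (2008), 157--181. Statements are cited from arXiv:0712.2696.
\bibitem{ems} G. Everest, V. Miller and N. Stephens, \emph{Primes generated by elliptic curves}, Proc. Amer. Math. Soc. \textbf{132} (2004), 955--963.
\bibitem{hs} M. Hindry and J. H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.
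\bibitem{ingram} P. Ingram, \emph{Multiples of integral points on elliptic curves}, J. Number Theory \textbf{129} (2009), 182--208.
\bibitem{imsss} P. Ingram, V. Mah\'e, J. H. Silverman, K. E. Stange and M. Streng, \emph{Algebraic divisibility sequences over function fields}, J. Aust. Math. Soc. \textbf{92} (2012), 99--126.
\bibitem{lang} S. Lang, \emph{Elliptic Curves: Diophantine Analysis}, Springer, 1978.
\bibitem{mahe} V. Mah\'e, \emph{Prime power terms in elliptic divisibility sequences}, Math. Comp. \textbf{83} (2014), 1951--1991. Statements are cited from arXiv:1002.4202.
\bibitem{mw} D. Masser and G. W\"ustholz, \emph{Factorization estimates for abelian varieties}, Publ. Math. IH\'ES \textbf{81} (1995), 5--24.
\bibitem{mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.
\bibitem{aec} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, Springer, 1986.
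\bibitem{silheights} J. H. Silverman, \emph{Heights and elliptic curves}, in Arithmetic Geometry, Springer, 1986, 253--265.
\bibitem{ataec} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.
\bibitem{stange} K. E. Stange, \emph{Integral points on elliptic curves and explicit valuations of division polynomials}, Canad. J. Math. \textbf{68} (2016), 1120--1158.
\bibitem{wagener} B. Wagener, \emph{Proof of Serge Lang's heights conjecture and an almost optimal bound for the torsion of elliptic curves}, arXiv:1701.07433.
\end{thebibliography}

\end{document}
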